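\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PB}{P_{\rm B}}
\newcommand{\PF}{P_{\rm F}}
\newcommand{\Pc}{P_{\rm cl}}

\begin{document}

\title{Pressure of an Ideal Gas Obeying Fractional Exclusion Statistics:
Sharp Bose--Fermi Inequalities in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure $P$ of an ideal gas obeying fractional exclusion statistics is studied as a function of the statistics parameter, at any fixed density and temperature, for a particle energy $\propto|{\bf p}|^\alpha$ in $d$ dimensions. With $s=d/\alpha$, the pressure and the chemical potential are proved to be strictly concave for $s>1$ and strictly convex for $s<1$. More strongly, $P^s$ is strictly concave for $1<s\le2$ and strictly convex for $s<1$. Two-sided bounds in terms of the Bose and Fermi pressures follow. The exponent $s$ and the limit $s\le2$ are optimal.
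\end{abstract}

\maketitle

\section{Introduction}

The difference between Bose and Fermi statistics is seen most simply in the pressure of an ideal gas. At a given density $\rho$ and temperature $T$, the Bose pressure $\PB$ lies below the classical value $\Pc=\rho k_BT$, and the Fermi pressure $\PF$ lies above it. Where does the pressure lie when the statistics is intermediate?

The natural setting for this question is fractional exclusion statistics (FES), introduced by Haldane \cite{hald}, with the distribution function found by Wu and by Isakov \cite{wu,isakov}. A parameter $g$ leads from bosons ($g=0$) to fermions ($g=1$). FES describes the thermodynamics of the Calogero--Sutherland model \cite{suth,murthy,potter}, and it has recently been used to analyze experiments on one-dimensional atomic gases \cite{wei}.

For a constant density of states the answer is known. The equation of state is then linear in $g$ \cite{iamp}, and Su and Suzuki \cite{su} formulated the theorem
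\begin{equation}
P=g\PF+(1-g)\PB,\qquad \mu=g\mu_{\rm F}+(1-g)\mu_{\rm B}.
\label{linear}
\end{equation}
Iguchi \cite{iguchi} had asserted a decomposition of this kind in all dimensions, which was contested in Refs.~\cite{su,comment}. For other densities of states, Ref.~\cite{su} gave the bound $P>g\Pc$ and predicted a critical value $g_c$ at which $P=\Pc$.

The gas with a density of states $\propto\epsilon^{s-1}$ has also been studied through virial and Sommerfeld expansions \cite{iamp} and through parametric formulae evaluated numerically \cite{aoyama,potter,pell}. The expansions contain the sign of $\partial_g^2P$ in two limits: the third virial coefficient has the term $(4^{1-s}-3^{1-s})g^2$, and $P\propto g^{1/s}$ at $T=0$. To our knowledge, no relation that replaces (\ref{linear}) at all temperatures and densities has been proved for $s\ne1$.

Such relations are obtained here for every $s$. In particular, for $0<g<1$ and $1<s\le2$, which includes the ordinary three-dimensional gas,
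\begin{equation}
g\PF^s+(1-g)\PB^s<P^s<\PF^s-(1-g)P_0^s ,
\label{main}
\end{equation}
where $P_0$ is the Fermi pressure at $T=0$ and the same density. Both inequalities are reversed for $s<1$.

Section II collects the basic formulae. The pressure relations for $s>1$ and $s<1$ are derived in Secs.~III and IV. Section V gives the bounds on the equation of state, and Sec.~VI shows that they are sharp. A summary closes the paper.

\section{Fractional Exclusion Statistics}

In FES a level of energy $\epsilon$ has the occupation $n=1/(\omega+g)$, where
\begin{equation}
\omega^g(1+\omega)^{1-g}=e^{\beta(\epsilon-\mu)},
\label{wu}
\end{equation}
and it contributes $y=\log(1+1/\omega)$ to the logarithm of the grand partition function $\Xi$ \cite{wu}. We take these formulae, in the thermodynamic limit, as the definition of the gas for all $g\ge0$. A particle energy $\propto|{\bf p}|^\alpha$ gives the density of states $D_0\epsilon^{s-1}$ with $s=d/\alpha$. From now on $\epsilon$ is measured in units of $k_BT$, and
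\[
x=\beta\mu,\qquad \nu=\lambda^d\rho,\qquad \Pi=\beta\lambda^dP,\qquad
\lambda^d=\beta^s/[D_0\Gamma(s)].
\]

Let $g>0$. Equation (\ref{wu}) reads
\begin{equation}
\epsilon(y)=x-X(y),\qquad X(y)=gy+\log(1-e^{-y}),
\end{equation}
and
\begin{equation}
\frac1n=\frac{dX}{dy}=a(y),\qquad a(y)=g+\frac1{e^y-1}.
\end{equation}
Thus $X$ is a strictly concave increasing bijection from $(0,\infty)$ onto $\mathbb R$. Denote its inverse by $y_g$ and put $Y=y_g(x)$. As in Ref.~\cite{iamp}, it is convenient to integrate over $y$ instead of the energy. For a polynomial $\phi$ define
\begin{equation}
[\phi]_s=\frac1{\Gamma(s)}\int_0^Y\epsilon(y)^{s-1}\phi(y)\,dy .
\end{equation}
Then $\nu=[1]_s$ and, after an integration by parts, $\Pi=[1]_{s+1}$. The latter is the Bernoulli equation $E=sPV$.

If $\phi_1$ is the primitive of $\phi$ that vanishes at $0$, then
\[
[\phi]_s=\frac1{\Gamma(s)}\int_0^\infty\epsilon^{s-1}\,\partial_x\phi_1\big(y_g(x-\epsilon)\big)\,d\epsilon .
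\]
The function $y_g(x)$ is analytic in $(g,e^x)$ near $e^x=0$ and vanishes there. All derivatives of $\phi_1(y_g(x-\epsilon))$ therefore decay exponentially in $\epsilon$, and $[\phi]_s$ is smooth in $(x,g)$. Since $\partial_gy_g=-y_g\partial_xy_g$, we have for every $s>0$
\begin{equation}
\partial_x[\phi]_{s+1}=[\phi]_s,\qquad \partial_g[\phi]_{s+1}\big|_x=-[y\phi]_s .
\label{rules}
\end{equation}
Convexity of $y_g$ gives $\partial_x\nu>0$, so $\nu\in(0,\infty)$ can replace $x$ as a variable. \emph{Below, $\partial_g$ is always taken at fixed $\nu$.}

The reduced free energy $\Phi=x\nu-\Pi$ satisfies $\partial_\nu\Phi=x$ and $\partial_g\Phi=[y]_s$. With $W=\partial_g^2\Phi$, it follows that
\begin{equation}
\partial_g\Pi=\nu\partial_\nu[y]_s-[y]_s,\qquad
\partial_g^2\Pi=\nu\partial_\nu W-W,\qquad
\partial_g^2x=\partial_\nu W .
\label{second}
\end{equation}

Finally, $P$ and $\mu$ tend to their Bose values as $g\downarrow0$. For $x<0$ the functions $\nu(x,g)$ and $\Pi(x,g)$ are smooth up to $g=0$, which settles the case without a condensate. Otherwise $s>1$ and $\nu\ge\zeta(s)$. Fix $\delta>0$. As $g\downarrow0$, the density at $x=-\delta$ tends to a value below $\zeta(s)$. The density at $x=\delta$ diverges, because $y_g(x')>x'/g$ forces $n\to\infty$ for each $x'>0$. Hence $|x|<\delta$ for small $g$, and then $0\le\Pi-\Pi(-\delta,g)\le2\delta\nu$. Letting $g$ and then $\delta$ tend to zero gives $x\to0$ and $\Pi\to\zeta(s+1)$. It thus suffices to treat $g>0$ in the next two sections.

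\section{Pressure Relations for $d>\alpha$}

Let $s>1$ and $t=s-1$. Write $\av{\cdot}$ for the average over $0<y<Y$ with weight proportional to $\epsilon(y)^{s-2}$, and put $M=[1]_{s-1}=\partial_x\nu$. Then
\[
\nu=\frac{M\av\epsilon}{t},\qquad \Pi=\frac{M\av{\epsilon^2}}{st},\qquad \partial_gx=\av y .
\]
Equations (\ref{rules}) and (\ref{second}) give
\begin{equation}
\partial_g\Pi=-\frac Mt\,{\rm Cov}(\epsilon,y)>0,\qquad W=-Q,\qquad Q\equiv M\,{\rm Var}(y).
\label{first}
\end{equation}
The sign holds because $\epsilon$ decreases with $y$. Moreover,
\begin{equation}
\partial_g^2\Pi=-RQ,\qquad \partial_g^2x=-(R+1)\frac Q\nu,\qquad
R\equiv\frac{\partial\log Q}{\partial\log\nu}-1 .
\label{R}
\end{equation}
We shall show that $R\ge1/s$. The two ranges $s>2$ and $s\le2$ need different arguments.

\subsection{The case $s>2$}

The following comparison adapts the passage from hazard-rate order to dispersive order known in reliability theory \cite{bagai}. Fix $g$ and take $x_1<x_2$. Since $M$ increases with $x$, there is $q\in(0,1)$ with $q^{s-1}M(x_2)=M(x_1)$. Define
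\[
\epsilon_1(y)=x_1-X(y),\qquad \epsilon_2(y)=q\,[x_2-X(y/q)] .
\]
Their slopes are $-a_1(y)$ and $-a_2(y)$, where $a_1(y)=a(y)$ and $a_2(y)=a(y/q)<a_1(y)$. The two weights $(\epsilon_i)_+^{s-2}$ have the same total mass, say $m_0$.

Because $\epsilon_2-\epsilon_1$ is increasing, the difference of the weights is first nonpositive and then nonnegative. The functions $y_i(m)$ defined by $\int_0^{y_i}\epsilon_i^{s-2}dy=m$ therefore obey $y_2(m)\ge y_1(m)$ on $(0,m_0)$. Regarded as a function of $m$,
\[
\epsilon_i(m)^{s-1}=(s-1)\int_m^{m_0}a_i\big(y_i(m')\big)\,dm' .
\]
Since $a_2(y_2)<a_1(y_2)\le a_1(y_1)$, we get $\epsilon_2(m)<\epsilon_1(m)$. This has two consequences.

First, $\int\epsilon_2\,dm<\int\epsilon_1\,dm$, which means $q^s\nu(x_2)<\nu(x_1)$. Second, $dy_i/dm=\epsilon_i^{2-s}$ is larger for $i=2$. Every difference $|y_i(m)-y_i(m')|$ is then larger for $i=2$, and so is the variance. This means $q^{s+1}Q(x_2)>Q(x_1)$. Hence $Q/\nu^{1+1/s}$ increases with $x$, and $R\ge1/s$.

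\subsection{The case $1<s\le2$}

Now $0<t\le1$. Put $y=Y(1-u)$. For fixed $u\in(0,1)$, the ratio $\epsilon/Y=\int_0^ua(Y(1-u'))\,du'$ decreases with $Y$. Therefore
\[
\frac Q{Y^{s+1}}=\frac1{\Gamma(s-1)}\min_c\int_0^1\Big(\frac\epsilon Y\Big)^{s-2}(u-c)^2du
\]
is nondecreasing in $Y$. It follows that
\begin{equation}
R\ge R_0\equiv\frac{s+1-\sigma}\sigma,\qquad
\sigma\equiv\frac{\partial\log\nu}{\partial\log Y}=\frac t{\av f},
\label{R0}
\end{equation}
where $f(u)=\epsilon/[Ya(Y)]$. The function $f$ is strictly convex, with $f(0)=0$ and $f'(0)=1$. Thus $f>u$ and $f/u$ is increasing. The weight in $\av\cdot$ is proportional to $f^{t-1}du$.

Consider the three expressions
\[
sf^t-tf^{t-1},\qquad (1-u)\big[(s+1)f^t-tf^{t-1}\big],\qquad (1-t)f^t-t(1-2u)f^{t-1}.
\]
At fixed $u$, each is nondecreasing in $f$ for $f\ge u$, and the first is strictly increasing. For the third, the derivative is $t(1-t)f^{t-2}(f+1-2u)\ge0$. Each integrates to zero over $(0,1)$ when $f=u$. With $c=\av u$ we conclude that
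\begin{equation}
\sigma<s,\qquad \av{(1-u)f}\ge\frac{t(1-c)}{s+1},\qquad 1-2c\le\frac{1-t}\sigma .
\label{three}
\end{equation}
The first of these gives $R>1/s$.

The weight is also $u^{t-1}$ times the nonincreasing function $(u/f)^{1-t}$. Hence there is a positive measure $m$ on $(0,1]$ with $\av{u^j}=(t+j)^{-1}\int L^{t+j}dm(L)$. The Cauchy--Schwarz inequality yields $t(t+2)\av{u^2}\ge(t+1)^2c^2$, that is,
\begin{equation}
v\equiv{\rm Var}(u)\ge\frac{c^2}{t(s+1)} .
\label{var}
\end{equation}

These estimates give more than the concavity of $P$. By (\ref{first}) and (\ref{R}), the inequality $\partial_g^2(\Pi^s)<0$ is equivalent to
\[
R\,v\av{f^2}>s\,{\rm Cov}(f,u)^2 .
\]
Let $z={\rm Cov}(f,u)/\av f>0$. Cauchy--Schwarz gives $v\av{f^2}\ge\av f^2(v+z^2)$, so it is enough to prove
\begin{equation}
R_0(v+z^2)>sz^2 .
\label{goal}
\end{equation}
For $\sigma\le1$ this is clear, since then $R_0\ge s$. For $1<\sigma<s$ it reads
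\[
(s+1-\sigma)\,v>(s+1)(\sigma-1)z^2 .
\]
The second inequality in (\ref{three}) gives
\[
z=1-c-\frac{\av{(1-u)f}}{\av f}\le(1-c)\,\frac{s+1-\sigma}{s+1}.
\]
In view of (\ref{var}), it remains to show that
\begin{equation}
\Big(\frac c{1-c}\Big)^2>t(\sigma-1)(s+1-\sigma).
\label{last}
\end{equation}
Put $\delta=s-\sigma\in(0,1)$. The third inequality in (\ref{three}) gives $c/(1-c)\ge(t+\sigma-1)/(2-\delta)$. Now
\[
(t+\sigma-1)^2\ge4t(\sigma-1),\qquad (2-\delta)^2(1+\delta)=4-\delta^2(3-\delta)<4 ,
\]
and (\ref{last}) follows. The results of this section may be stated as follows.

\medskip
\noindent{\bf Theorem 1}: {\it Let $s>1$, and fix any $\rho>0$ and $T>0$. On $0\le g<\infty$, the pressure is strictly increasing, and $P$ and $\mu$ are strictly concave. If $s\le2$, then $P^s$ is also strictly concave.}

\section{Pressure Relations for $d<\alpha$}

For $s<1$ the weight $\epsilon^{s-2}$ is not integrable. We therefore label each level by the fraction $\theta\in[0,1)$ of particles lying below it:
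\begin{equation}
\nu(1-\theta)=\frac1{\Gamma(s)}\int_0^{y(\theta)}\epsilon(\bar y)^{s-1}d\bar y .
\label{label}
\end{equation}
By the implicit function theorem, $y$ is smooth in $(\theta,g,\nu)$ for $0<\theta<1$. Put
\[
p=1/s>1,\qquad \Lambda=[\Gamma(s+1)\nu]^p,\qquad k=(\epsilon/\Lambda)^s .
\]
Here $\Lambda=\beta\epsilon_F$, where $\epsilon_F$ is the Fermi energy for $g=1$. With a prime denoting $d/d\theta$,
\begin{equation}
k'=a(y),\qquad y'=-p\Lambda k^{p-1}=-\frac{p\epsilon}k,\qquad k(0)=0,\quad y(1)=0 .
\label{ode}
\end{equation}
The first equation is a continuum form of Sutherland's rule for pseudomomenta \cite{suth}. In these variables
\begin{equation}
\Pi=p\nu\int_0^1\epsilon\,d\theta,\qquad \partial_g\Phi=\nu\int_0^1y\,d\theta .
\label{PiLag}
\end{equation}
We shall use the two positive functions
\[
A=p(p-1)\Lambda k^{p-2},\qquad B=-\frac1{da/dy}=4\sinh^2\frac y2 .
\]
Both $B$ and $Ba=gB+1-e^{-y}$ increase with $y$.

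\subsection{A variational formula}

Let $h=\partial_gk$ and $\eta=\partial_gy$, at fixed $\theta$. From (\ref{ode}),
\begin{equation}
h'=1-\eta/B,\qquad \eta'=-Ah .
\label{lin}
\end{equation}
To control the end points, differentiate (\ref{label}):
\[
\eta=(1-s)\,\epsilon^{1-s}\int_0^y\epsilon(\bar y)^{s-2}(\partial_gx-\bar y)\,d\bar y .
\]
On the range of integration $d\bar y\le|d\bar\epsilon|/a(y)$. Hence $|\eta|\le C/a(y)$ with $C=|\partial_gx|+Y$. In particular, $\eta$ is bounded and $\eta\to0$ as $\theta\to1$.

It follows that $\partial_g\epsilon=\partial_gx-y-a\eta$ is bounded. Thus $h=sk\,\partial_g\epsilon/\epsilon$ tends to zero as $\theta\to1$, where $\epsilon\to\infty$. Near $\theta=0$ we have $h=\int_0^\theta(1-\eta/B)\,d\theta=O(\theta)$. The bounds are locally uniform in $g$, so (\ref{PiLag}) may be differentiated under the integral sign. In particular,
\[
w\equiv W/\nu=\int_0^1\eta\,d\theta .
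\]

For a bounded $C^1$ function $f$ on $(0,1)$ with $f(0^+)=0$, define
\[
J_\Lambda[f]=\int_0^1\big[Af^2+B(1-f')^2\big]d\theta .
\]
By (\ref{lin}), the integrand is at least
\[
2Ahf-Ah^2+2\eta(1-f')-\eta^2/B=\eta-2(\eta f)'+(\eta h)',
\]
with equality for $f=h$. The boundary terms vanish. Therefore
\begin{equation}
w=\min_fJ_\Lambda[f]=J_\Lambda[h]>0 .
\label{varw}
\end{equation}

\subsection{Dependence on $\Lambda$}

We claim that $y$ and $\Lambda k^{p-1}$ increase with $\Lambda$ at fixed $\theta\in(0,1)$ and $g$. With $q=\Lambda^{1/(p-1)}k$, Eq.~(\ref{ode}) becomes
\[
q'=\Lambda^{1/(p-1)}a(y),\qquad y'=-pq^{p-1}.
\]
Take $\Lambda_1<\Lambda_2$, and put $\Delta y=y_2-y_1$ and $\Delta q=q_2-q_1$. Then $\Delta q(0)=\Delta y(1)=0$. The derivative $\Delta y'$ has the sign of $-\Delta q$, and $\Delta q'>0$ wherever $\Delta y\le0$.

Suppose that $\Delta y\le0$ at some $\theta_0<1$. If $\Delta q(\theta_0)\ge0$, then to the right of $\theta_0$ the function $\Delta q$ stays positive and $\Delta y$ keeps decreasing. This contradicts $\Delta y(1)=0$. If $\Delta q(\theta_0)<0$, then both functions keep decreasing as one moves to the left of $\theta_0$. This contradicts $\Delta q(0)=0$. Hence $\Delta y>0$ on $[0,1)$.

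Next let $\chi=\log(q_2'/q_1')$. Its derivative is
\[
\chi'=p\left[\frac{q_2^{p-1}}{(Ba)(y_2)}-\frac{q_1^{p-1}}{(Ba)(y_1)}\right],
\]
which is negative wherever $\Delta q\le0$ and $\theta>0$. Suppose that $\Delta q(\theta_0)\le0$ for some $\theta_0\in(0,1)$. The minimum of $\Delta q$ on $[0,\theta_0]$ is then attained at some $\theta_1>0$, where $\Delta q\le0$ and $\chi\le0$. Both inequalities persist to the right of $\theta_1$. Thus $\Delta y(1)\ge\Delta y(\theta_1)>0$, a contradiction. The claim is proved.

It follows that $k=\int_0^\theta a\,d\theta$ decreases with $\Lambda$, while $A$ and $B$ increase. For $\kappa=-\Lambda\partial_\Lambda k$ we obtain
\begin{equation}
0\le\kappa\le\frac k{p-1},\qquad \kappa'=\frac{\Lambda\partial_\Lambda y}B\ge0 .
\label{kappa}
\end{equation}
Writing $\ell=\coth(y/2)$, we also have
\[
\Lambda\partial_\Lambda A=A\Big[1-(p-2)\frac\kappa k\Big],\qquad
\Lambda\partial_\Lambda B=\ell B^2\kappa' .
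\]
For $\Lambda_1<\Lambda$, Eq.~(\ref{varw}) gives $w(\Lambda)-w(\Lambda_1)\ge J_\Lambda[h]-J_{\Lambda_1}[h]$, where $h$ belongs to $\Lambda$. The integrand on the right is nonnegative. Dividing by $\log(\Lambda/\Lambda_1)$ and using Fatou's lemma, we find
\begin{equation}
\Lambda\partial_\Lambda w\ge\int_0^1Ah^2d\theta+Z,\qquad
Z=\int_0^1\Big[\ell\eta^2\kappa'-(p-2)\frac{Ah^2\kappa}k\Big]d\theta .
\label{Z}
\end{equation}
Clearly $Z\ge0$ for $p\le2$. To cover $p>2$ we need the shape of $h$.

\subsection{The shape of $h$}

Let ${\cal L}f=-(Bf')'+Af$. We use a form of the classical variation-diminishing property \cite{karlin}. Let $f$ be $C^2$ on $(0,1)$, with $f(0^+)=0$ and $Bf'\to0$ as $\theta\to1$.

(i) {\it If $f(\theta_0)=0$ with $\theta_0\in[0,1)$, and ${\cal L}f\le0$ on $(\theta_0,1)$, then $f\le0$ on $(\theta_0,1)$.} Otherwise $f>0$ and $f'>0$ at some point of this interval. From there on $(Bf')'\ge Af>0$, so $Bf'$ cannot tend to zero.

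(ii) {\it If ${\cal L}f\ge0$ to the left of some $\theta_*\in[0,1]$ and ${\cal L}f\le0$ to the right of it, there are no $\theta_1<\theta_2$ with $f(\theta_1)<0<f(\theta_2)$.} Otherwise $f$ vanishes at some $\theta_0\in(\theta_1,\theta_2)$. The case $\theta_0\ge\theta_*$ is excluded by (i). If $\theta_0<\theta_*$, then $f$ has a negative minimum in $(0,\theta_0)$, where ${\cal L}f<0$. This is again impossible.

Denote $y$-derivatives by a subscript. Equation (\ref{lin}) gives ${\cal L}h=|y'|B_y>0$ and $Bh'=B-\eta\to0$. Applying (i) to $-h$ shows that $h\ge0$. Hence $\eta=\int_\theta^1Ah\,d\theta\ge0$ and $h'\le1$. Since $k>g\theta$,
\begin{equation}
0\le h\le\theta,\qquad 0\le\xi\equiv h/k<1/g .
\label{hbound}
\end{equation}

For a constant $0<\gamma<1/g$, Eq.~(\ref{ode}) gives
\[
{\cal L}(h-\gamma k)=|y'|\,\big[2(1-\gamma g)\sinh y-\gamma e^{-y}-\gamma(p-1)\big].
\]
The bracket increases with $y$, so it decreases with $\theta$. Also $Bk'=Ba\to0$ as $\theta\to1$. By (ii), $\xi$ cannot pass from below $\gamma$ to above $\gamma$ as $\theta$ grows. Thus {\it $\xi$ is a nondecreasing function of $y$}.

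Now let $b=e^y-1$, so that $Bb_y=b^2$ and $Bab=B(1+gb)$. Then
\[
B(kb)'=B(1+gb)-p\epsilon b^2,
\]
which tends to zero as $\theta\to1$, because $\epsilon=O(\log(1/y))$. Using $\epsilon_y=-a$, we get
\[
{\cal L}(kb)=|y'|\,\big[B_y(1+gb)+(p+1)gb^2+(2p-1)b-2p\,\epsilon\,be^y\big].
\]
For any $\gamma>0$ it follows that ${\cal L}(\gamma kb-h)=\gamma|y'|\,be^yH(y)$, where
\begin{align*}
H={}&g(1-e^{-2y})+(p+1)g(1-e^{-y})\\
&+(1-\gamma^{-1})(e^{-y}+e^{-2y})+(2p-1)e^{-y}-2p\,\epsilon(y).
\end{align*}
Dropping the positive terms in $H_y$ that contain $g$ or $\gamma^{-1}$, we find
\[
H_y>-2pe^{-y}-2e^{-2y}+\frac{2p}{e^y-1}=\frac{2p}{e^y(e^y-1)}-\frac2{e^{2y}}>0 .
\]
So (ii) applies to $\gamma kb-h$ for every $\gamma>0$. Thus {\it $\xi/b$ is a nonincreasing function of $y$}.

A standard majorization argument \cite{mop} now compares $\xi$ with $b$. Fix $y$ and choose $\gamma\ge0$ with $\int_0^y(\xi-\gamma b)\,d\bar y=0$. The integrand is first nonnegative and then nonpositive, while $\xi+\gamma b$ is nondecreasing. Hence $\int_0^y(\xi^2-\gamma^2b^2)\,d\bar y\le0$.

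For $b$ itself, $\int_0^yb\,d\bar y=b-y$ and $\int_0^yb^2d\bar y=\frac12b^2-(b-y)$, while $\ell=1+2/b$. With $r=e^{y/2}$ we have $y\le2\sinh(y/2)=b/r$, so $b-y\ge b(1-1/r)$. Therefore
\[
\ell\,(b-y)^2+(b-y)-\frac{b^2}2\ge\frac{b\,(r-1)^2(r^2-2r+2)}{2r^2}\ge0 .
\]
This says that $\int_0^yb^2d\bar y\le\ell\,(\int_0^yb\,d\bar y)^2$. Consequently
\begin{equation}
\int_0^y\xi^2d\bar y\le\ell\Big(\int_0^y\xi\,d\bar y\Big)^2 .
\label{xi}
\end{equation}

\subsection{Convexity}

Since $A=(p-1)|y'|/k$, we have
\[
\eta=(p-1)\int_0^y\xi\,d\bar y,\qquad
\int_\theta^1\frac{Ah^2}k\,d\theta=(p-1)\int_0^y\xi^2d\bar y .
\]
Insert $\kappa=\int_0^\theta\kappa'd\theta$ in (\ref{Z}) and exchange the integrations. By (\ref{kappa}) and (\ref{xi}),
\[
Z=(p-1)\int_0^1\kappa'\Big[(p-1)\,\ell\Big(\int_0^y\xi\,d\bar y\Big)^2-(p-2)\int_0^y\xi^2d\bar y\Big]d\theta\ge0 .
\]

Now $\nu\partial_\nu=p\Lambda\partial_\Lambda$, $Ah^2=p(p-1)\epsilon\xi^2$ and $\partial_g\epsilon=p\epsilon\xi$. Equations (\ref{second}), (\ref{PiLag}) and (\ref{Z}) give
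\begin{equation}
\partial_g\Pi=p^2\nu\int_0^1\epsilon\xi\,d\theta,\qquad
\partial_g^2\Pi=\nu^2\partial_\nu w\ge p^2(p-1)\nu\int_0^1\epsilon\xi^2d\theta .
\end{equation}
The function $\xi$ is not identically zero, since $h=\eta=0$ would violate (\ref{lin}). It is not constant either, since it tends to zero as $\theta\to1$. Hence $\partial_g\Pi>0$, and Cauchy--Schwarz gives the strict inequality
\[
\Pi\,\partial_g^2\Pi>(1-s)(\partial_g\Pi)^2 .
\]
This is the statement $\partial_g^2(\Pi^s)>0$. Finally, $\partial_g^2x=w+\nu\partial_\nu w>0$. We have thus proved the counterpart of Theorem 1.

\medskip
\noindent{\bf Theorem 2}: {\it Let $0<s<1$, and fix any $\rho>0$ and $T>0$. On $0\le g<\infty$, the pressure is strictly increasing, and $P^s$, $P$ and $\mu$ are strictly convex.}

\section{Equation of State}

Theorems 1 and 2 place the graph of $P^s$ or $P$ on one side of its chord over $0\le g\le1$. A bound from the other side comes from the slope. Let $P_0=\rho\epsilon_F/(s+1)$ be the Fermi pressure at $T=0$.

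For $1<s\le2$, the bound $n\le1/g$ shows that the energy is at least that of the filled Fermi sea. By the Bernoulli equation, $P^s\ge gP_0^s$ for all $g>0$. A strictly concave function on $(0,\infty)$ with this property has a slope greater than $P_0^s$ everywhere.

For $s<1$, Eq.~(\ref{PiLag}) gives $P^s=P_0^s\,\|k\|_p/\|\theta\|_p$, with the norms of $L^p(0,1)$. H\"older's inequality and (\ref{hbound}) yield $\partial_g\|k\|_p\le\|h\|_p\le\|\theta\|_p$. The slope of $P^s$ is thus at most $P_0^s$, and by strict convexity it is smaller than $P_0^s$.

Integrating these slope bounds from $g$ to $1$, we arrive at the following theorem.

\medskip
\noindent{\bf Theorem 3}: {\it Let $0<g<1$, and compare the gases at the same density and the same temperature $T>0$. Then}
\begin{align}
g\PF^s+(1-g)\PB^s&<P^s<\PF^s-(1-g)P_0^s &&(1<s\le2),\label{b1}\\
g\PF^s+(1-g)\PB^s&>P^s>\PF^s-(1-g)P_0^s &&(0<s<1).\label{b2}
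\end{align}
{\it Moreover, $P-g\PF-(1-g)\PB$ and $\mu-g\mu_{\rm F}-(1-g)\mu_{\rm B}$ are positive for every $s>1$ and negative for every $s<1$.}
\medskip

For $s=1$ all these relations become equalities, by (\ref{linear}) and the equation of state of Ref.~\cite{iamp}. Theorem 3 shows that for $s\ne1$ the decomposition (\ref{linear}) holds at no density and no temperature. If each gas is taken at its own chemical potential, then $\Xi>\Xi_{\rm F}^g\,\Xi_{\rm B}^{1-g}$ for $s>1$, and the reverse is true for $s<1$.

For the ordinary three-dimensional gas, with or without a condensate in the Bose reference system, (\ref{b1}) gives
\[
P>\big[g\PF^{3/2}+(1-g)\PB^{3/2}\big]^{2/3}>g^{2/3}\PF .
\]
The earlier bound $g\Pc$ \cite{su} vanishes as $T\to0$, whereas this one becomes exact. For $s=1/2$, which describes the Calogero--Sutherland gas, (\ref{b2}) gives $\sqrt P<g\sqrt{\PF}+(1-g)\sqrt{\PB}$.

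The critical parameter of Ref.~\cite{su} can now be located. The ratio $y/n=gy+y/(e^y-1)$ is less than $1$ for $g=0$. For $g=1/2$ it equals $(y/2)\coth(y/2)>1$. Hence $\PB<\Pc<P(g=1/2)$. By strict monotonicity there is exactly one $g_c$ with $P=\Pc$, and $0<g_c<1/2$. For $1<s\le2$, Eq.~(\ref{b1}) gives
\begin{equation}
1-\frac{\PF^s-\Pc^s}{P_0^s}<g_c<\frac{\Pc^s-\PB^s}{\PF^s-\PB^s},
\end{equation}
and both inequalities are reversed for $s<1$.

\section{Thermodynamic Properties}

The low-temperature behavior shows that Theorem 3 is sharp. For fixed $g>0$ and $x\to\infty$, the Sommerfeld expansion \cite{iamp,potter} reads
\[
[1]_s=\frac{x^s}{g\Gamma(s+1)}\Big[1+\frac{\pi^2}6\,\frac{g\,s(s-1)}{x^2}+o(x^{-2})\Big].
\]
Eliminating $x$ between $\nu=[1]_s$ and $\Pi=[1]_{s+1}$, and writing $\tau=k_BT/\epsilon_F$, we obtain
\begin{equation}
\Big(\frac P{P_0}\Big)^s=g+\frac{\pi^2}6s(s+1)\,g^{2-2/s}\tau^2+o(\tau^2).
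\label{low}
\end{equation}
We also have $\PB<\Pc=(s+1)\tau P_0$. Three conclusions follow.

First, all members of (\ref{b1}) and (\ref{b2}) tend to $gP_0^s$ as $T\to0$. Both bounds are exact in this limit.

Second, the exponent is optimal. The power mean $[g\PF^r+(1-g)\PB^r]^{1/r}$ increases with $r>0$. As $T\to0$ it tends to $g^{1/r}P_0$, while $P\to g^{1/s}P_0$. So it cannot be a lower bound at all temperatures if $r>s$, nor an upper bound if $r<s$.

Third, the restriction $s\le2$ is necessary. For $s>2$ we have $(\PB/P_0)^s=o(\tau^2)$, and hence
\[
\frac{P^s-g\PF^s-(1-g)\PB^s}{P_0^s}=\frac{\pi^2}6s(s+1)\big(g^{2-2/s}-g\big)\tau^2+o(\tau^2).
\]
For $0<g<1$ this is negative at low temperature. Thus $P^s$ is not concave there, although $P$ is.

Other quantities inherit these results. The internal energy $E=sPV$ obeys the same inequalities as $P$. By (\ref{first}) and (\ref{varw}), the free energy is strictly concave in $g$ for $s>1$ and strictly convex for $s<1$. The entropy is proportional to $s\Pi-\Phi$. For $s>1$ its second derivative is proportional to $-(sR-1)Q\le0$, so the entropy is concave as well.

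\section{Summary}

We have determined the curvature of the pressure and the chemical potential of the ideal FES gas as functions of the statistics parameter. The results hold at every density and temperature and for every value of $s=d/\alpha$. Both quantities are strictly concave for $s>1$ and strictly convex for $s<1$. The linear interpolation theorem of Su and Suzuki is the borderline between these two regimes.

For $s\le2$ the same alternative holds for $P^s$. It yields two-sided bounds in terms of the Bose and Fermi gases, which become exact at zero temperature. The exponent cannot be improved, and the range of $s$ cannot be enlarged. The critical statistics parameter has been shown to be unique and, for $s\le2$, has been enclosed between explicit bounds.

Some questions remain open. For $s>2$ we have not found the largest $r$ for which $P^r$ is concave at all temperatures; our results give only $1\le r\le s$, with $r=s$ excluded. It would also be of interest to treat densities of states that are not pure powers, and mixtures with mutual exclusion.

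\end{document}
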